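\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Pc}{\mathbb{P}(\chi)}
\newcommand{\vS}{\varSigma}
\newcommand{\vD}{\varDelta}
\newcommand{\vG}{\varGamma}
\newcommand{\xvs}{X_\varSigma}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Equivariant $K$-theory and cobordism for arbitrary weights]
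{The equivariant $K$-theory and cobordism rings of arbitrary weighted
projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weighted projective space, equivariant $K$-theory, equivariant
cobordism, piecewise Laurent polynomial, chordal graph}
\subjclass[2020]{Primary: 55N91; Secondary: 14M25, 19L47, 55N22}

\begin{abstract}
We prove that the Atiyah-Segal equivariant $K$-theory ring of every
weighted projective space maps onto the ring of integral piecewise Laurent
polynomials on its fan, with kernel the nilradical. The map is an
isomorphism if and only if, for any two disjoint pairs of weights, the
greatest common divisor of one of the pairs divides the least common
multiple of the other. Both statements also hold in homotopical complex
cobordism. They extend the theorem of Harada, Holm, Ray and Williams on
divisive weights, and show that $\bP(2,2,3,3)$ is a counterexample to their
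conjecture on toric varieties with free and even cohomology. We prove a
corrected form of the conjecture for compact toric varieties, in which the
fixed sets of finite subgroups are required to have even cohomology. We
also show that every finitely generated abelian group embeds in both
equivariant $K$-groups of some weighted projective space.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In this paper $T$ is a compact $n$--dimensional torus, acting on the toric
variety $\xvs$ of a complete fan $\vS$. We ask how much of the equivariant
$K$-theory and cobordism of $\xvs$ is captured by piecewise functions on
$\vS$, and we answer the question for all weighted projective spaces.

The letter $E$ stands for either $K$ or $MU$. Here $K_T^*(-)$ is the
$\Z$-graded theory of Atiyah and Segal \cite{Se}, with coefficient ring
$R(T)[z,z^{-1}]$, and $MU_T^*(-)$ is the homotopical complex cobordism of
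tom Dieck \cite{tD}. Neither theory is completed, and no primes are
inverted. Every cone $\sigma$ of $\vS$ has an isotropy torus $T_\sigma$,
and Harada, Holm, Ray and Williams \cite[\S4]{HHRW} define the algebra
$P_E(\vS)$ of \emph{piecewise coefficients} as the limit of the rings
$E^*_{T_\sigma}$. Its elements are called piecewise Laurent polynomials if
$E=K$, and piecewise cobordism forms if $E=MU$. Restriction to orbits gives
a homomorphism of $E_T^*$-algebras
\[
\iota^*\colon E_T^*(\xvs)\;\lra\;P_E(\vS).
\]

The main theorem of \cite{HHRW} states that $\iota^*$ is an isomorphism for
the weighted projective space $\Pc$ whenever $\chi=(\chi_0,\dots,\chi_n)$
is \emph{divisive}, meaning that each weight divides the next. Its authors
conjecture that $E_T^*(\xvs)\cong P_E(\vS)$ for every projective toric
variety whose integral cohomology is free and concentrated in even
dimensions, and they prove this after completion \cite[\S6]{HHRW}. By
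Kawasaki's work \cite{Ka}, the conjecture includes every $\Pc$.

Later work has taken two directions. The first retains an invariant
decomposition into linear cells. Sarkar and Uma \cite{SU} and Sarkar and
Song \cite{SS} extend divisiveness to other toric spaces, and Uma \cite{Um}
treats the $K$-theory of all complete cellular toric varieties. The second
is due to Holm and Williams \cite{HW}, who ask for which fans
$K_T^*(\xvs)\cong P_K(\vS)$. Using Mayer-Vietoris sequences, they settle
the case $n=2$, where all weighted projective planes qualify, and they
obtain the isomorphism for smooth fans and for fans with distant singular
cones.

Our first result needs no hypothesis on the weights.

\begin{thm}\label{main1}
For every weighted projective space and for $E=K$ or $MU$, the homomorphism
$\iota^*$ is epic. Its kernel is both the nilradical and the
$E_T^*$-torsion submodule of $E_T^*(\Pc)$.
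\end{thm}

The proof occupies Section \ref{lift}. Anderson and Payne \cite{AP}
identify piecewise Laurent polynomials with equivariant operational
$K$-theory, so the operational ring of any $\Pc$ is the reduced quotient of
$K_T^0(\Pc)$.

Our second result determines when the kernel vanishes.

\begin{thm}\label{main2}
For $E=K$ or $MU$, the graded algebra $E_T^*(\Pc)$ is isomorphic to the
algebra of piecewise coefficients on the fan of $\Pc$ if and only if
\begin{equation}\label{four}
\gcd(\chi_a,\chi_b)\mid\lcm(\chi_c,\chi_d)\qquad\text{or}\qquad
\gcd(\chi_c,\chi_d)\mid\lcm(\chi_a,\chi_b)
\end{equation}
for every choice of four distinct indices $a$, $b$, $c$, $d$.
\end{thm}

Theorem \ref{class} gives a fuller statement. The condition holds for
divisive weights, and is vacuous for $n\leq2$. It also holds for pairwise
coprime weights such as $(2,3,5,7)$, where every fixed point is singular
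and there is no invariant paving by affine spaces. It fails for
$(2,2,3,3)$, so the conjecture of \cite{HHRW} is false in both theories.
The defect disappears on completion, because it comes from fixed sets of
finite subgroups whose orders involve several primes. Taking these fixed
sets into account repairs the conjecture.

\begin{thm}\label{main3}
Let $\vS$ be a complete fan, and suppose that $H^{\rm odd}(\xvs^A;\Z)=0$
for every finite subgroup $A$ of $T$. Then $\iota^*$ is an isomorphism for
$E=K$ and for $E=MU$.
\end{thm}

This is part of Theorem \ref{fans}, which also shows that cyclic subgroups
suffice for $K$-theory, and that the hypothesis is equivalent to the
projectivity of $MU_T^*(\xvs)$. The fan need be neither simplicial nor
polytopal.

In Section \ref{wps} we describe the fixed sets in $\Pc$ by means of
graphs, and show that \eqref{four} makes their odd cohomology vanish.
Section \ref{pial} collects standard facts on Euler classes and
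localisation. In Section \ref{lift} we lift piecewise coefficients to
cohomology classes, one prime at a time. The passage to $p$-primary weights
is borrowed from Bahri, Franz and Ray \cite{BFR}, and the use of weighted
lens spaces from \cite{Ka}. Section \ref{complete} deals with complete
fans. It rests on Franz and Puppe's integral version \cite{FP} of the exact
sequence of Atiyah and Bredon, and our use of $\Tor$ follows \cite{BBFK}
and \cite{FP} in spirit. In Section \ref{coap} we prove Theorem
\ref{main2}, and show how large the kernel of $\iota^*$ can be.

We write characters additively, and denote the character lattice of $T$ by
$M$. For a closed subgroup $A$ of a torus, $A^\perp$ is the lattice of
characters that are trivial on $A$. A space is \emph{even} if its integral
cohomology vanishes in odd dimensions. The full subcomplex of a simplicial
complex $\vD$ on a set $W$ of vertices is $\vD|_W$, and simplices are
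always non-empty. When we speak of prime ideals, localisation or
projectivity, we disregard gradings.

\section{Weighted projective space and its fixed sets}\label{wps}

Let $\chi$ be any sequence of positive integers indexed by
$V=\{0,\dots,n\}$, and let $T(\chi)<T^{n+1}$ be the circle of elements
$(t^{\chi_0},\dots,t^{\chi_n})$. Then $\Pc=S^{2n+1}/T(\chi)$ is a toric
variety for $T=T^{n+1}/T(\chi)$, and
$M=\{m\in\Z^V:\sum_j\chi_jm_j=0\}$. We denote its fan by $\vS_\chi$.

For non-empty $I\subseteq V$, let $\bP_I$ be the weighted projective
subspace on which $z_j=0$ for $j\notin I$. A point whose non-zero
coordinates are exactly those in $I$ has isotropy group $T_I$, where
$T_I^\perp$ is the lattice $M_I=M\cap\Z^I$. For a simplicial complex $\vD$
on $V$, put $\bP_\vD=\bigcup_{I\in\vD}\bP_I$. The orbit map
$[z]\mapsto(|z_j|^2)$ sends $\bP_\vD$ onto $|\vD|$, and has a section given
by non-negative real coordinates. So $\bP_\vD$ is a $T$-CW complex, with
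one cell of type $T/T_I$ and dimension $|I|-1$ for each $I\in\vD$.

\begin{defn}
The weight vector $\chi$ is \emph{chordal} if \eqref{four} holds for all
distinct $a,b,c,d\in V$.
\end{defn}

For a prime power $q$, let $S_q=\{j\in V:q\mid\chi_j\}$. The first
alternative of \eqref{four} fails precisely when some $S_q$ contains $a$
and $b$ but neither $c$ nor $d$. Hence $\chi$ is chordal if and only if
\begin{equation}\label{sets}
|S_q\setminus S_r|\geq2\quad\text{implies}\quad|S_r\setminus S_q|\leq1
\end{equation}
for all prime powers $q$ and $r$.

\begin{exa}
The $S_q$ are nested if $\chi$ is divisive, and have at most one element if
the weights are pairwise coprime, so $\chi$ is chordal in both cases. The
vector $(1,2,\dots,k)$ is chordal exactly when $k\leq7$; for $k\geq8$, the
pairs $3,6$ and $4,8$ violate \eqref{four}.
\end{exa}

Let $\epsilon_j$ be the standard basis vectors, and set
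\[
f_j=\epsilon_j/\chi_j,\qquad \ell_{ij}=\lcm(\chi_i,\chi_j),\qquad
m_{ij}=\ell_{ij}(f_i-f_j)\in M_{\{i,j\}}.
\]
A closed subgroup $A\leq T$ determines a graph $\vG_A$ on $V$, in which
distinct vertices $i$ and $j$ are adjacent when $m_{ij}\in A^\perp$. Let
$\vD_A$ be the simplicial complex of its cliques.

\begin{lem}\label{fixed}
For any weight vector $\chi$ and any closed subgroup $A$:
\begin{enumerate}
\item[{\bf 1.}] the fixed set $\Pc^A$ is $\bP_{\vD_A}$;
\item[{\bf 2.}] any two distinct non-adjacent vertices of $\vG_A$ are
\emph{separated} by some $S_q$, in the sense that $S_q$ contains neither of
them, but meets every path between them.
\end{enumerate}
\end{lem}
\begin{proof}
Since $A\leq T_I$ if and only if $M_I\leq A^\perp$, part {\bf 1} follows if
the $m_{ij}$ with $i,j\in I$ generate $M_I$. We check this after localising
at a prime $p$. Choose $i\in I$ such that $\chi_i$ has least $p$-adic
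valuation. For every other $j\in I$, the $j$th coordinate of $m_{ij}$ is
then a unit. So any element of $M_I$ may be reduced modulo the $m_{ij}$ to
a multiple of $\epsilon_i$, and that multiple must be zero.

For {\bf 2}, let $i$ and $j$ be the vertices. The integers $d$ with
$d(f_i-f_j)\in A^\perp$ form a subgroup $d_0\Z$, which does not contain
$\ell_{ij}$. Choose a prime power $q$ that divides $d_0$ but not
$\ell_{ij}$; then $i,j\notin S_q$. If $d$ is the least common multiple of
the weights on a path from $i$ to $j$, then summing along the path gives
$d\in d_0\Z$. So $q$ divides one of these weights.
\end{proof}

A graph is called chordal if it has no induced cycle of length four or
more. The next result explains our terminology.

\begin{lem}\label{chord}
If $\chi$ is chordal, then so is every $\vG_A$.
\end{lem}
\begin{proof}
Suppose that $\vG_A$ has an induced cycle of length at least four. Among
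the sets $S_q$ that separate some non-adjacent pair $i,j$ on the cycle,
choose one of least cardinality. It contains an interior vertex of each of
the two arcs from $i$ to $j$. These two vertices are not adjacent, so they
are separated by some $S_r$, and therefore lie in $S_q\setminus S_r$. Now
\eqref{sets} gives $|S_r|<|S_q|$, a contradiction.
\end{proof}

We recall Kawasaki's calculation \cite[Theorem 1]{Ka} in $p$-local form.
Let $\nu_j$ be the $p$-adic valuation of $\chi_j$, and for $k<|I|$ let
$h_k(I)$ be the sum of the $k$ largest $\nu_j$ with $j\in I$. The map
$\C P^{|I|-1}\to\bP_I$ given by $[z_j]\mapsto[z_j^{\chi_j}]$ is injective
on cohomology, and yields identifications
\begin{equation}\label{kaw}
H^{2k}(\bP_I;\Z_{(p)})\;=\;p^{h_k(I)}\Z_{(p)}\cdot u^k
\qquad\text{for $0\leq k<|I|$},
\end{equation}
where $u$ is the hyperplane class. All other groups vanish, and the
identifications are compatible with inclusions $I'\subseteq I$.

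\begin{prop}\label{even}
If $\chi$ is chordal, then $\Pc^A$ is even for every closed subgroup $A$.
\end{prop}
\begin{proof}
It suffices to work with coefficients in $\Z_{(p)}$, for an arbitrary prime
$p$. Write $\vD=\vD_A$, and $Y_W=\bP_{\vD|_W}$ for $W\subseteq V$. We prove
two statements by induction on $|W|$: that $H^{\rm odd}(Y_W)=0$, and that
every compatible family of classes $y_I\in H^{2k}(\bP_I)$, indexed by
$I\in\vD|_W$, is the restriction of a class on $Y_W$. The empty case is
trivial.

By Dirac's theorem \cite{Di}, a non-empty chordal graph has a vertex whose
neighbours are pairwise adjacent. Lemma \ref{chord} provides such a vertex
$a$ in the graph induced on $W$. Let $L$ be its set of neighbours in $W$,
and put $W'=W\setminus\{a\}$. Then $Y_W$ is the union of $Y_{W'}$ and
$\bP_{L\cup\{a\}}$, and these meet in $\bP_L$ (which is empty if $L$ is).
The Mayer-Vietoris sequence gives the second statement at once. It reduces
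the first to the surjectivity of
\begin{equation}\label{mv}
H^{2k}(Y_{W'})\oplus H^{2k}(\bP_{L\cup\{a\}})\;\lra\;H^{2k}(\bP_L)
\end{equation}
for $1\leq k<|L|$.

Let $\nu$ be the $k$th largest of the $\nu_j$ with $j\in L$. If
$\nu_a\leq\nu$, then the second summand surjects, by \eqref{kaw}. So we may
assume that $a$ lies in $S=S_{p^{\nu+1}}$. Note that $|L\cap S|\leq k-1$.
Let $\mathcal C$ consist of the simplices $I$ for which there is a sequence
$L=I_0,I_1,\dots,I_t=I$ in $\vD|_{W'}$, with $|I_{s-1}\cap I_s|\geq k+1$
for $1\leq s\leq t$. We claim that $I\cap S\subseteq L$ for every
$I\in\mathcal C$.

If not, take a shortest such sequence for which $I_t\cap S$ contains a
vertex $b\notin L$. Then $a$ and $b$ are not adjacent, so some $S_q$
separates them. Both lie in $S\setminus S_q$, and \eqref{sets} gives
$|S_q\setminus S|\leq1$. By minimality, each $I_{s-1}\cap I_s$ has at most
$k-1$ elements in $S$. It therefore has at least two outside $S$, and hence
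an element $c_s$ outside $S_q$. Consecutive terms of $a,c_1,\dots,c_t,b$
are equal or adjacent, so there is a path from $a$ to $b$ that avoids
$S_q$. This contradiction proves the claim.

It follows that every $I\in\mathcal C$ satisfies
\[
h_k(I)\;\leq\;k\nu+\sum_{j\in I\cap S}(\nu_j-\nu)\;\leq\;
k\nu+\sum_{j\in L\cap S}(\nu_j-\nu)\;=\;h_k(L).
\]
We may therefore put $y_I=p^{h_k(L)}u^k$ for $I\in\mathcal C$, and $y_I=0$
for all other $I\in\vD|_{W'}$. This family is compatible: if
$I'\subseteq I$ and $H^{2k}(\bP_{I'})\neq0$, then $|I'|\geq k+1$, so
$\mathcal C$ contains both simplices or neither. By induction the family
comes from a class on $Y_{W'}$. Since $y_L$ generates $H^{2k}(\bP_L)$, the
map \eqref{mv} is epic.
\end{proof}

\section{Piecewise algebra and localisation}\label{pial}

We use the following properties of $E=K$ and $E=MU$, for compact abelian
Lie groups $G$. The theories $E_G^*(-)$ have multiplicative Thom classes
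for complex representations. They have restriction maps along all
homomorphisms of groups, which preserve Thom classes and induce
isomorphisms $E_G^*(G/B)\cong E_B^*$ for closed subgroups $B$; see
\cite{Se}, \cite{tD} and \cite{Ha}. Restriction along an epimorphism is
called \emph{inflation}. The ring $E_G^*$ is a free $E^*$-module on
even-dimensional generators, and is an integral domain if $G$ is a torus.
For $MU$, these last two facts are proven in \cite{Co} and
\cite[Corollary 5.3]{Si} respectively.

Let $e(m)$ be the Euler class of a character $m$. Thus $e(0)=0$, and
$e(m)=1-\alpha^m$ in $K$-theory, where $\alpha^m$ is the corresponding
representation. The next lemma is well known.

\begin{lem}\label{euler}
Let $B$ be a closed subgroup of a torus $G$.
\begin{enumerate}
\item[{\bf 1.}] Restriction $E_G^*\to E_B^*$ is epic. For any basis
$w_1,\dots,w_k$ of $B^\perp$, the classes $e(w_1),\dots,e(w_k)$ form a
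regular sequence, and generate its kernel $J_B$.
\item[{\bf 2.}] Any characters $m$ and $m'$ satisfy
$e(m+m')\equiv e(m)+e(m')$ modulo $e(m)e(m')$.
\item[{\bf 3.}] If $(Y,Y')$ is a finite $G$-CW pair and $B$ acts freely on
$Y\setminus Y'$, then inflation $E^*_{G/B}(Y/B,Y'/B)\to E_G^*(Y,Y')$ is an
isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
Let $B_i$ be the common kernel of $w_1,\dots,w_i$. As a $B_{i-1}$-space,
the unit circle of $w_i$ is $B_{i-1}/B_i$. All coefficient rings vanish in
odd dimensions, so its Gysin sequence shows that multiplication by $e(w_i)$
is monic on $E^*_{B_{i-1}}$, with cokernel $E^*_{B_i}$. This proves
{\bf 1}.

For {\bf 2}, naturality allows us to assume that $m$ and $m'$ form a basis
for the characters of a $2$--torus. The difference of the two sides
vanishes on $\ker m$ and on $\ker m'$. By {\bf 1} it is divisible by $e(m)$
and by $e(m')$, and by regularity it is divisible by their product.

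On a cell of type $G/B'$ in $Y\setminus Y'$, the map in {\bf 3} is
restriction along the isomorphism $B'\to B'B/B$. So {\bf 3} follows by
induction over the cells.
\end{proof}

The skeleta $Y_k$ of a finite $G$-CW complex $Y$ give a spectral sequence
converging to $E_G^*(Y)$. Its first page is a cochain complex $C_E(Y)$,
whose $k$th term $E_G^{*+k}(Y_k,Y_{k-1})$ has a summand $E_G^*/J_B$ for
each $k$-cell of type $G/B$. We put
\[
P_E(Y)\;=\;H^0(C_E(Y))\;\leq\;E_G^*(Y_0),
\]
and write $\iota^*\colon E_G^*(Y)\to P_E(Y)$ for restriction to $Y_0$.

For a complete fan, $\xvs$ is equivariantly homeomorphic to a quotient of
the product of $T$ with the order complex of $\vS$ \cite{Fr}. Collecting
the simplices into dual cells makes it a $T$-CW complex, with one $k$-cell
of type $T/T_\sigma$ for every cone $\sigma$ of codimension $k$. The
$k$-skeleton is the union of the orbits of dimension at most $k$. From now
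on we write $R=E_T^*$ and $J_\sigma=J_{T_\sigma}$. The differential of
$C_E(\xvs)$ is the sum of the projections $R/J_\tau\to R/J_\sigma$, where
$\sigma$ is a facet of $\tau$, weighted by the incidence numbers $\pm1$.
The maximal cones that contain a given cone are connected through walls
containing it. Hence $P_E(\xvs)=P_E(\vS)$, and our two uses of $\iota^*$
agree.

By Lemma \ref{euler}.2, the characters whose Euler classes lie in a prime
ideal $\fp$ of $R$ form a subgroup of $M$. It equals $A^\perp$ for a unique
closed subgroup $A$, which we call the \emph{support} of $\fp$, following
Segal. The next lemma is a form of the localisation theorem of \cite{Se}
and \cite{tD}.

\begin{lem}\label{loc}
Let $\vS$ be a complete fan, and $A$ a closed subgroup of $T$.
\begin{enumerate}
\item[{\bf 1.}] The inclusion $\xvs^A\subseteq\xvs$ induces isomorphisms on
$C_E(-)$, $P_E(-)$ and $E_T^*(-)$ after inverting all $e(m)$ with
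$m\notin A^\perp$. In particular, it does so after localising at a prime
with support $A$.
\item[{\bf 2.}] The kernel of $\iota^*$ is both the $R$-torsion submodule
and the nilradical of $E_T^*(\xvs)$.
\end{enumerate}
\end{lem}
\begin{proof}
If $A\not\leq T_\sigma$, then $J_\sigma$ contains some $e(m)$ with
$m\notin A^\perp$. So the cells outside $\xvs^A$ contribute nothing after
inversion, which proves {\bf 1}. Taking $A=T$ shows that $\ker\iota^*$ is
torsion. A class in $\ker\iota^*$ vanishes on every orbit. Its $(n+1)$st
power is therefore zero, because $\xvs$ is covered by $n+1$ invariant open
sets, each equivariantly homotopy equivalent to a disjoint union of orbits.
The reverse inclusions hold because $P_E(\vS)$ lies in a product of copies
of the domain $R$.
\end{proof}

\section{Lifting piecewise coefficients}\label{lift}

We prove Theorem \ref{main1} in three steps. We construct preferred lifts
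on unions of coordinate spheres, descend to their quotients by cyclic
$p$-groups, and then compare these quotients with the fixed sets in $\Pc$.

For the first two steps $V$ may be any finite set. Let a torus $G$ act on
$\C^V$ by linearly independent characters $\beta_j$, and put
$x_j=e(\beta_j)$. For a simplicial complex $\vD$ with vertex set $V$, let
$Z_\vD$ be the union of the unit spheres of the subspaces $\C^I$ with
$I\in\vD$. It has one cell of type $G/G_I$ for each $I$, where $G_I$ is the
common kernel of the $\beta_j$ with $j\in I$.

Given $a\in\Z_{\geq0}^V$, put $W(a)=\{j:a_j=0\}$. Repeating each coordinate
$z_j$ exactly $a_j$ times defines an equivariant map from $Z_\vD$ to the
representation $\bigoplus_j\beta_j^{\oplus a_j}$, whose zero set is
$Z_{\vD|_{W(a)}}$. The Thom class pulls back to a class supported on this
zero set. By excision it is uniquely a sum of classes supported on the
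disjoint closed sets $Z_U$, where $U$ runs over the connected components of
$\vD|_{W(a)}$. Let $t(a,U)\in E_G^*(Z_\vD)$ be the image of the summand
indexed by $U$, and let $\cL_G(Z_\vD)$ be the $E_G^*$-submodule generated
by all the $t(a,U)$.

\begin{lem}\label{canon}
The homomorphism $\iota^*$ maps $\cL_G(Z_\vD)$ isomorphically onto
$P_E(Z_\vD)$. The submodules $\cL_G$ are preserved by restriction to
$Z_{\vD|_S}$ for any $S\subseteq V$, and by inflation along epimorphisms of
tori.
\end{lem}
\begin{proof}
Regard the $x_j$ as indeterminates, so that $E_G^*$ is a $\Z[x]$-algebra,
and write $(x_I)$ for the ideal generated by the $x_j$ with $j\in I$. By
Lemma \ref{euler}.1 we have $C_E(Z_\vD)=E_G^*\otimes_{\Z[x]}C$, where $C^k$
is the sum of the modules $\Z[x]/(x_I)$ over the $k$-simplices $I$ of
$\vD$. As in the proof of Hochster's formula \cite{Ho}, the part of $C$ in
multidegree $a$ is the simplicial cochain complex of $\vD|_{W(a)}$. Thus
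\begin{equation}\label{hoch}
H^k(C)\;=\;\bigoplus_ax^a\cdot H^k(\vD|_{W(a)};\Z),
\end{equation}
and multiplication by $x_j$ is induced by restriction of cochains.

If $F$ is an abelian group and $W\subseteq V$, then
$\Tor_i^{\Z[x]}(E_G^*,F\otimes\Z[x]/(x_W))=0$ for $i>0$. Indeed, the $x_j$
with $j\in W$ form a regular sequence in $E_G^*$, and the quotient
$E^*_{G_W}$ has no additive torsion. Each $C^k$ is a sum of modules
$F\otimes\Z[x]/(x_W)$, and so is each quotient in the finite filtration of
\eqref{hoch} by $|W(a)|$. So higher $\Tor$ vanishes on the terms and on the
cohomology of the bounded complex $C$. It follows that
\begin{equation}\label{base}
P_E(Z_\vD)\;=\;E_G^*\otimes_{\Z[x]}H^0(C).
\end{equation}

By \eqref{hoch}, the elements $x^a1_U$ form a $\Z$-basis of $H^0(C)$, where
$1_U$ is the indicator function of a component $U$ of $\vD|_{W(a)}$. Send
$x^a1_U$ to $t(a,U)$. Thom classes are multiplicative, and supports
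intersect under products, so
\[
x_j\,t(a,U)\;=\;\sum_{U'}t(a+\epsilon_j,U'),
\]
where $U'$ runs over the components of $\vD|_{W(a+\epsilon_j)}$ contained
in $U$. The assignment is therefore $\Z[x]$-linear, and by \eqref{base} it
extends to an epimorphism $s\colon P_E(Z_\vD)\to\cL_G(Z_\vD)$. On the orbit
corresponding to a vertex $i$, the class $t(a,U)$ restricts to $x^a$ if
$i\in U$, and to zero otherwise. So $\iota^*s$ is the identity, which
proves the first assertion.

The restriction of $t(a,U)$ to $Z_{\vD|_S}$ is
$\prod_{j\notin S}x_j^{a_j}\cdot\sum_{U'}t(a|_S,U')$, summed over the
components $U'$ of $\vD|_{W(a)\cap S}$ contained in $U$. Finally, inflation
preserves Thom classes, and hence the $t(a,U)$.
\end{proof}

\begin{prop}\label{lens}
If $N<G$ is a finite cyclic $p$-group, then
$\iota^*\colon E^*_{G/N}(Z_\vD/N)\to P_E(Z_\vD/N)$ is epic.
\end{prop}
\begin{proof}
Write $Z=Z_\vD$. The fixed set $Z^N$ is $Z_{\vD|_S}$, where
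$S=\{j:\beta_j\in N^\perp\}$. The torus $G/N$ acts on $\C^S$ by linearly
independent characters, so $\cL_{G/N}(Z^N)$ is defined. We prove by
induction on $|N|$ that every $f\in P_E(Z/N)$ has a lift whose restriction
to $Z^N$ lies in $\cL_{G/N}(Z^N)$. For trivial $N$ this is Lemma
\ref{canon}.

Otherwise, let $N'<N$ have index $p$. Every element of $N\setminus N'$
generates $N$, so $N/N'$ acts freely on the complement of $Z^N$ in $Z/N'$.
By Lemma \ref{euler}.3, inflation is an isomorphism from
$E^*_{G/N}(Z/N,Z^N)$ to $E^*_{G/N'}(Z/N',Z^N)$. The long exact sequences of
these pairs therefore yield an exact sequence
\begin{equation}\label{glue}
E^*_{G/N}(Z/N)\;\lra\;E^*_{G/N'}(Z/N')\oplus E^*_{G/N}(Z^N)\;\lra\;
E^*_{G/N'}(Z^N),
\end{equation}
whose second map is the difference of restriction and inflation.

By induction, the inflation of $f$ has a lift $y'\in E^*_{G/N'}(Z/N')$
whose restriction to $Z^{N'}$ lies in $\cL_{G/N'}(Z^{N'})$. Let
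$y''\in\cL_{G/N}(Z^N)$ lift the restriction of $f$ to $Z^N$. By Lemma
\ref{canon}, the images of $y'$ and $y''$ in the last term of \eqref{glue}
both lie in $\cL_{G/N'}(Z^N)$. They have the same image under $\iota^*$, so
they are equal. Hence $(y',y'')$ comes from a class
$y\in E^*_{G/N}(Z/N)$.

At vertices in $S$, the components of $\iota^*y$ and $f$ agree by the
choice of $y''$. At the other vertices they agree after inflation, by the
choice of $y'$, and inflation is an isomorphism on those orbits. So
$\iota^*y=f$, and $y$ restricts to $y''$ as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Lemma \ref{loc}.2 identifies the kernel. It remains to show that $\iota^*$
is epic after localising at any maximal ideal $\fm$ of $R$. Let $A$ be the
support of $\fm$, and put $\vD=\vD_A$. By Lemmas \ref{fixed}.1 and
\ref{loc}.1, we may replace $\Pc$ by $\bP_\vD$.

Choose a prime $p$ such that every integer prime to $p$ is invertible in
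$R_\fm$. Write $\chi_j=\lambda_j\chi'_j$, where $\lambda_j$ is a power of
$p$ and $\chi'_j$ is prime to $p$, and put $c=\prod_j\chi'_j$ and
$c_j=c/\chi'_j$. Since $c_j\chi_j=c\lambda_j$, raising the $j$th coordinate
to the power $c_j$ induces an epimorphism from $T$ to
$T'=T^{n+1}/T(\lambda)$. Let $Y\subseteq\bP(\lambda)$ be the union of the
coordinate subspaces indexed by $\vD$, with $T$ acting through $T'$.
Multiplying the argument of $z_j$ by $c_j$, and preserving its modulus,
defines a $T$-map $\psi\colon\bP_\vD\to Y$ over $|\vD|$.

On the cell indexed by $I$, the map $\psi$ is induced by a projection
$T/T_I\to T/B_I$, where
\[
B_I^\perp\;=\;\big\{(c_jm_j):m\in\Z^I,\ \textstyle\sum_j\lambda_jm_j=0\big\}.
\]
Hence $cM_I\leq B_I^\perp\leq M_I$. If $m\in M_I$, then $e(m)\in\fm$,
because $I\in\vD_A$. Lemma \ref{euler}.2 gives $e(cm)\equiv c\,e(m)$ modulo
$e(m)^2$, so $e(cm)$ is a unit multiple of $e(m)$ in $R_\fm$. Thus
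$J_{B_I}$ and $J_{T_I}$ have the same localisation. It follows that $\psi$
induces isomorphisms on $C_E(-)_\fm$, and hence on $P_E(-)_\fm$ and
$E_T^*(-)_\fm$. So we need only prove that $\iota^*$ is epic for the
$T$-space $Y$.

Let $G$ be the fibre product $T\times_{T'}T^{n+1}$. It is an extension of
$T$ by the circle $T(\lambda)$, and is therefore a torus. It maps onto
$T^{n+1}$, so it acts on $\C^V$ by linearly independent characters, and
$Y=Z_\vD/T(\lambda)$. The stabilisers of $T(\lambda)$ on $Z_\vD$ all lie in
a single finite cyclic $p$-subgroup $N$. So $T(\lambda)/N$ acts freely on
$Z_\vD/N$, and Lemma \ref{euler}.3 identifies $\iota^*$ for the $T$-space
$Y$ with $\iota^*$ for the $G/N$-space $Z_\vD/N$. The latter is epic by
Proposition \ref{lens}.
\end{proof}

\section{Complete fans}\label{complete}

In this section $X=\xvs$ for an arbitrary complete fan. We study $C_E(X)$
through its derived fibres over the maximal ideals of $R$. This approach
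does not require $R$ to be Noetherian.

If $\sigma$ has codimension $k$, then $M_\sigma=T_\sigma^\perp$ has rank
$k$. For a $T$-subcomplex $Y$ of $X$ and an integer $s\geq0$, let $D_s(Y)$
be the cochain complex whose $k$th term is the sum of the exterior powers
$\Lambda^sM_\sigma$ over the $k$-cells of $Y$. Its differential is induced
by the inclusions $M_\tau\leq M_\sigma$, with the same signs as in
$C_E(Y)$. It vanishes in degrees below $s$. Complexes of this kind go back
to Danilov \cite[\S12]{Da}.

In the next lemma we also allow $E=H$, meaning Borel cohomology with
integer coefficients. In that case $e$ is additive, and Lemma \ref{euler}.1
holds for subtori.

\begin{lem}\label{fibre}
Let $\varphi\colon R\to\Bbbk$ be a homomorphism of commutative rings, and
$A$ a closed subgroup of $T$. Suppose that $\varphi(e(m))$ is zero for
$m\in A^\perp$, and invertible for all other $m$. Then there is a spectral
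sequence with second page $H^k(D_s(Y^A)\otimes\Bbbk)$, which converges to
$H^{k-s}(C_E(Y)\otimes_R^{\mathbf L}\Bbbk)$.
\end{lem}
\begin{proof}
We use the hyper-$\Tor$ spectral sequence, whose first page is
$\Tor_s^R(C_E^k(Y),\Bbbk)$. If $A\not\leq T_\sigma$, then
$\varphi(J_\sigma)$ contains a unit, and $\Tor_*^R(R/J_\sigma,\Bbbk)$ is
zero. If $A\leq T_\sigma$, choose a basis $(w_j)$ of $M_\sigma$, and
resolve $R/J_\sigma$ by the Koszul complex on the $e(w_j)$. Its
differential vanishes over $\Bbbk$, so
$\Tor_s^R(R/J_\sigma,\Bbbk)=\Lambda^sM_\sigma\otimes\Bbbk$.

Now let $\sigma$ be a facet of $\tau$, and express the basis of $M_\tau$ as
$v_i=\sum_ja_{ij}w_j$. By Lemma \ref{euler}.2, the function $e$ is additive
on $M_\sigma$ modulo $J_\sigma^2$. So $e(v_i)=\sum_j\tilde a_{ij}e(w_j)$,
where $\tilde a_{ij}\equiv a_{ij}$ modulo $J_\sigma$. The exterior powers
of $(\tilde a_{ij})$ form a map of Koszul complexes that lifts
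$R/J_\tau\to R/J_\sigma$, and over $\Bbbk$ they become the exterior powers
of $(a_{ij})$. The $s$th row of the first page is therefore
$D_s(Y^A)\otimes\Bbbk$.
\end{proof}

We need the following consequence of \cite[Theorem 1.1]{FP}. Let $Y$ be a
finite $T$-CW complex with connected isotropy groups, and let $Y_{(k)}$ be
the union of its orbits of dimension at most $k$. If the integral Serre
spectral sequence of $ET\times_TY\to BT$ degenerates, then
\begin{equation}\label{ab}
0\lra H_T^*(Y)\lra H_T^*(Y_{(0)})\lra H_T^{*+1}(Y_{(1)},Y_{(0)})\lra\cdots
\lra H_T^{*+n}(Y_{(n)},Y_{(n-1)})\lra0
\end{equation}
is exact.

\begin{lem}\label{diag}
If a $T$-subcomplex $Y$ of $X$ is even, then $H^k(D_s(Y)\otimes\Bbbk)=0$
for every $k\neq s$ and every ring $\Bbbk$.
\end{lem}
\begin{proof}
Evenness makes the Serre spectral sequence degenerate. So \eqref{ab} shows
that $C_H(Y)$ has cohomology only in degree $0$. Hence
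$C_H(Y)\otimes^{\mathbf L}_{H^*(BT)}\Z$ has none in positive degrees. Apply
Lemma \ref{fibre} to the augmentation $H^*(BT)\to\Z$, with $A$ trivial. The
differentials preserve the internal grading, and the $s$th row lies in
internal degree $2s$. So the spectral sequence degenerates at its second
page, and $H^k(D_s(Y))=0$ for $k>s$. Thus $D_s(Y)$ is a bounded complex of
free abelian groups that starts in degree $s$ and is exact in higher
degrees. It is therefore homotopy equivalent to a free abelian group in
degree $s$.
\end{proof}

\begin{thm}\label{fans}
Let $X$ be the toric variety of a complete fan $\vS$.
\begin{enumerate}
\item[{\bf 1.}] If $X^A$ is even for every finite cyclic $A\leq T$, then
$K_T^*(X)$ is a free $K_T^*$-module, and
$\iota^*\colon K_T^*(X)\to P_K(\vS)$ is an isomorphism.
\item[{\bf 2.}] The $MU_T^*$-module $MU_T^*(X)$ is projective if and only
if $X^A$ is even for every finite $A\leq T$. In that case
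$\iota^*\colon MU_T^*(X)\to P_{MU}(\vS)$ is an isomorphism.
\end{enumerate}
\end{thm}
\begin{proof}
Assume the appropriate evenness hypothesis. Let $\fm$ be a maximal ideal of
$R$, with support $A$ and residue field $\Bbbk$. We first observe that
$X^A$ is even. If $E=K$, then $R$ is a finitely generated ring, so $\Bbbk$
is finite; since $M/A^\perp$ embeds in $\Bbbk^\times$, the group $A$ is
finite cyclic. If $E=MU$, choose an element of finite order in
$A\setminus T_\sigma$ for each $\sigma$ with $A\not\leq T_\sigma$. These
elements generate a finite group with the same fixed set as $A$.

Each $R/J_\sigma$ has a finite Koszul resolution, so $C_E(X)$ is
quasi-isomorphic to a bounded complex $F$ of finitely generated free
$R$-modules. By Lemmas \ref{fibre} and \ref{diag}, the cohomology of
$F\otimes_R\Bbbk$ is concentrated in degree $0$. Over the local ring
$R_\fm$, we may remove contractible summands from $F_\fm$ until its
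differential vanishes modulo $\fm$. What remains is then a free module in
degree $0$.

Since $\fm$ is arbitrary, $H^k(C_E(X))=0$ for $k\neq0$, and $P_E(\vS)$ is
flat. The $0$-cocycles of $F$ form a direct summand of $F^0$, because $F$
is bounded and exact in positive degrees. So $P_E(\vS)$ is also finitely
presented, and therefore projective. The skeletal spectral sequence
collapses onto its edge, so $\iota^*$ is an isomorphism. Freeness in
{\bf 1} follows from Swan's theorem \cite{Sw} that finitely generated
projective modules over Laurent polynomial rings over $\Z$ are free.

For the converse in {\bf 2}, suppose that $\cM=MU_T^*(X)$ is projective. It
is torsion free, so it vanishes in odd dimensions by Lemma \ref{loc}.2. Let
$A$ be finite. The Euler classes of a basis of $A^\perp$ form a regular
sequence on $\cM$, so the Gysin sequences of Lemma \ref{euler}, applied to
products with $X$, give $MU_A^*(X)\cong\cM\otimes_RMU_A^*$.

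Let $\varPhi$ be obtained from $MU_A^*$ by inverting the Euler classes of
all non-trivial characters of $A$. By \cite{tD} (see also \cite{Si}), it is
a polynomial algebra over $MU^*$ with some of its generators inverted, and
so has a homogeneous $MU^*$-basis containing $1$. The localisation theorem
for $A$ and the freeness of $MU_A^*$ over $MU^*$ give
\[
\cM\otimes_R\varPhi\;\cong\;MU_A^*(X^A)\otimes_{MU_A^*}\varPhi\;\cong\;
MU^*(X^A)\otimes_{MU^*}\varPhi.
\]
The left-hand side is projective over $MU^*$ and zero in odd dimensions.
The same is therefore true of its graded summand $MU^*(X^A)$. For the
finite complex $X^A$, the universal coefficient spectral sequence
\cite[Lecture 1]{Ad} runs from $\Tor^{MU^*}(MU^*(X^A),\Z)$ to
$H^*(X^A;\Z)$. It collapses, and shows that $X^A$ is even.
\end{proof}

\begin{rem}
Suppose that $X$ has a filtration by closed invariant subvarieties whose
successive differences are representations of $T$. Then every $X^A$ is
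paved by affine spaces, and is even. So Theorem \ref{fans} contains the
piecewise descriptions of \cite{HHRW} for divisive weighted projective
spaces and of \cite{Um} for complete cellular toric varieties.
\end{rem}

\section{Cohomological applications}\label{coap}

We return to weighted projective spaces. Each $\theta\in\Q^V$ determines an
element $g_\theta\in T$ of finite order, whose $j$th coordinate is
$\exp(2\pi\sqrt{-1}\,\chi_j\theta_j)$. Evaluating $m_{ij}$ on $g_\theta$
shows that, for $A=\langle g_\theta\rangle$,
\begin{equation}\label{adj}
\text{$i$ and $j$ are adjacent in $\vG_A$}\quad\text{if and only if}\quad
\ell_{ij}(\theta_i-\theta_j)\in\Z.
\end{equation}
This subgroup is the support of a prime ideal $\fp_\theta$ of $R$. For
$E=K$, take the kernel of the homomorphism $K_T^*\to\C$ that evaluates
characters at $g_\theta$ and sends $z$ to $1$. For $E=MU$, take its inverse
image under the equivariant Todd genus \cite{Ok}, which preserves Euler
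classes up to units.

\begin{thm}\label{class}
For any weight vector $\chi$, and for $E=K$ or $MU$, the following are
equivalent:
\begin{enumerate}
\item[{\bf 1.}] $\chi$ is chordal;
\item[{\bf 2.}] $E_T^*(\Pc)$ is a projective $E_T^*$-module;
\item[{\bf 3.}] $\iota^*\colon E_T^*(\Pc)\to P_E(\vS_\chi)$ is an
isomorphism;
\item[{\bf 4.}] $E_T^*(\Pc)$ is zero in odd dimensions.
\end{enumerate}
\end{thm}
\begin{proof}
Proposition \ref{even} and Theorem \ref{fans} show that {\bf 1} implies
{\bf 2}. Projective modules are torsion free, so {\bf 2} implies {\bf 3} by
Theorem \ref{main1}. Any graded isomorphism with $P_E(\vS_\chi)$ implies
{\bf 4}.

It remains to show that {\bf 4} fails if $\chi$ is not chordal. In that
case there are prime powers $q$ and $r$, and distinct indices
$a,b\in S_q\setminus S_r$ and $c,d\in S_r\setminus S_q$. The two sets are
not nested, so $q$ and $r$ are coprime. Put
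\[
\theta_a=\theta_c=0,\qquad\theta_b=1/r,\qquad\theta_d=1/q,
\]
and let the remaining $\theta_j$ be the reciprocals of distinct primes that
divide no weight. Now $qr$ divides each of $\ell_{ac}$, $\ell_{cb}$,
$\ell_{bd}$ and $\ell_{da}$, whereas $r\nmid\ell_{ab}$ and
$q\nmid\ell_{cd}$. By \eqref{adj}, the graph of $A=\langle g_\theta\rangle$
consists of the four-cycle $a,c,b,d$ and some isolated vertices.

So $Y=\Pc^A$ has equivariant cells of dimensions $0$ and $1$ only, and
$E_T^{\rm odd}(Y)$ is the cokernel of $C_E^0(Y)\to C_E^1(Y)$. Orient the
four edges cyclically. Their ideals lie in $\fp_\theta$, so adding the four
components defines an epimorphism from this cokernel to $R/\fp_\theta$. The
localisation of $E_T^{\rm odd}(Y)$ at $\fp_\theta$ is therefore non-zero.
By Lemma \ref{loc}.1, so is that of $E_T^{\rm odd}(\Pc)$.
\end{proof}

This also proves Theorem \ref{main2}. Since $\fp_\theta$ contains no
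non-zero integer, the odd cohomology in the non-chordal case survives
tensoring with $\Q$.

\begin{exa}
Let $\omega$ be a primitive cube root of unity. The fixed set of
$(1,\omega,1,-1)$ in $\bP(2,2,3,3)$ is the cycle of four $2$--spheres
$\bP_{\{0,2\}}\cup\bP_{\{1,2\}}\cup\bP_{\{1,3\}}\cup\bP_{\{0,3\}}$. So
$K_T^1$ and $MU_T^{\rm odd}$ are non-zero for this projective toric
threefold, although its integral cohomology is free and concentrated in
even dimensions.
\end{exa}

We do not give a closed formula for the kernel of $\iota^*$ in the
non-chordal case. Our final result indicates how complicated it can be, and
shows that the conjecture of \cite{HHRW} fails for $K_T^0$ as well, because
$P_K(\vS)$ has no additive torsion.

\begin{thm}\label{wild}
For every finitely generated abelian group $F$, there is a weight vector
$\chi$ such that $F$ embeds both in $K_T^1(\Pc)$ and in the nilradical of
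$K_T^0(\Pc)$.
\end{thm}
\begin{proof}
Choose a connected finite simplicial complex $\vD$ whose two reduced
$K$-groups are isomorphic to $F$; a wedge of spheres and Moore spaces will
do. After barycentric subdivision, $\vD$ is the clique complex of its
$1$-skeleton. Number its vertices $0,\dots,n$. To the non-adjacent pairs
$i<j$ assign distinct primes $p_{ij}$, none dividing the order of the
torsion subgroup of $F$, and let $d$ be their product. Put
\[
\chi_k\;=\;\prod_{k\notin\{i,j\}}p_{ij}\qquad\text{and}\qquad
\theta_k\;=\;\sum_{j>k}1/p_{kj},
\]
where only non-adjacent pairs occur. Then $\ell_{kl}=d$ if $k$ and $l$ are
adjacent in $\vD$, and $\ell_{kl}=d/p_{kl}$ for non-adjacent $k<l$. So
\eqref{adj} gives $\vD_A=\vD$ for $A=\langle g_\theta\rangle$, and
$\Pc^A=\bP_\vD$.

The order of $A$ divides $d$. Let $\zeta$ be a primitive $d$th root of
unity, and consider
\[
\widetilde K^i(|\vD|)\;\lra\;K_T^i(\bP_\vD)\;\lra\;
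K_A^i(|\vD|)=K^i(|\vD|)\otimes R(A)\;\lra\;K^i(|\vD|)\otimes\Z[\zeta,1/d]
\]
for $i=0,1$. The three maps are induced by the orbit map, by its section,
and by evaluation at $g_\theta$. Their composite is $y\mapsto y\otimes1$,
which is monic by our choice of primes.

Let $\mathcal S$ be the multiplicative set generated by the $e(m)$ with
$m\notin A^\perp$. These evaluate to non-zero numbers $1-\zeta^k$, which
divide $d$ and are therefore units in $\Z[\zeta,1/d]$. Hence $F$ embeds in
$\mathcal S^{-1}K_T^i(\bP_\vD)$, which is $\mathcal S^{-1}K_T^i(\Pc)$ by
Lemma \ref{loc}.1. Reduced classes vanish at the vertices of $\vD$, so the
image lies in $\mathcal S^{-1}\ker\iota^*$. Since $F$ is finitely
presented, the embedding lifts to $\ker\iota^*$ after multiplication by
some element of $\mathcal S$. The lift is monic, and $\ker\iota^*$ is the
nilradical.
\end{proof}

\begin{exa}
Apply the construction to the boundary of the octahedron, with the primes
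$5$, $3$ and $2$. It shows that $K_T^0(\bP(6,6,10,10,15,15))$ contains a
nilpotent element of infinite additive order. So this ring is not
isomorphic to any ring of piecewise Laurent polynomials.
\end{exa}

\end{document}
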